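\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{proposition*}{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Irreducibility is Diophantine: a Short Proof]{A Short Proof that Irreducibility over Global Fields is Diophantine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

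\section{Statement of results}

We use the description of the Brauer group by Hasse invariants to give a short proof of the following theorem of Dittmann (\cite{dittmann}).

\begin{theorem*}
  Let $K$ be a global field, of any characteristic, and let $n \geq 1$. The tuples $(a_0, \dotsc, a_{n-1})$ for which $X^n + a_{n-1}X^{n-1} + \dotsb + a_0$ has no root in $K$ form a diophantine subset of $K^n$.
\end{theorem*}

Here a subset of $K^n$ is \emph{diophantine} if it is the projection of the set of solutions in some $K^{n+m}$ of finitely many polynomial equations over $K$. One equation always suffices, since there is a binary form over $K$ with only the trivial zero. The class of diophantine sets contains $K^\times$ and is closed under finite unions, finite intersections and projections.

The theorem will be deduced from a statement about degrees of field extensions:

\begin{proposition*}
  For every $n \geq 2$ there is a finite system of polynomial equations over $K$ which is solvable in a finite extension $L/K$ if and only if $n$ divides $[L:K]$.
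\end{proposition*}

A polynomial $f$ of degree $n$ is then irreducible exactly when this system is solvable in $K[X]/(f)$. The system comes from the reciprocity law. No central simple algebra over $K$ has invariant $1/n$ at one place and $0$ at all others, but the pullback of this family of invariants to $L$ has sum $[L:K]/n$, and so belongs to an algebra precisely if $n \mid [L:K]$. That algebra can be recognised by its base changes to finitely many fixed fields, chosen so that every completion of $K$ contains one of them.

We also recover the other results of \cite{dittmann}:

\begin{corollary*}
  The non-$n$-th powers in $K$ form a diophantine set, and so do the coefficient tuples of irreducible polynomials of bounded degree in any fixed number of variables. If $K^\ast \subseteq K^{\ast\ast}$ are elementary extensions of $K$, then every element of $K^{\ast\ast}$ algebraic over $K^\ast$ lies in $K^\ast$.
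\end{corollary*}

Over number fields, the statement on powers goes back to Poonen (\cite{poonen}) for $n = 2$ and to Colliot-Th\'el\`ene and Van Geel (\cite{ctvg}) in general.

The proof of the theorem in \cite{dittmann} first defines a family of semilocal rings through reduced norms and traces, using results on irreducible polynomials over finite fields with prescribed coefficients. It goes on to use ray class groups, the Chebotarev Density Theorem, and a theorem of Fein, Kantor and Schacher whose proof rests on the classification of finite simple groups. A second proof is due to Hu (\cite{hu}), who derives the theorem from a diophantine definition of non-split central simple algebras; that definition is built on Dittmann's semilocal rings and their radicals. For totally real fields, the theorem also follows from the much deeper result of Bhargava and Burungale that all recursively enumerable sets are diophantine (\cite[Corollary 1.1]{bb}).

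We appeal to none of these results, and we never define a valuation ring. Our one substantial input is the classical Theorem \ref{thmBrauer}, which is also used in both \cite{dittmann} and \cite{hu}. The argument is the same for all $n \geq 2$ and all characteristics, and for separable and inseparable polynomials.

\section{Preliminaries on Hasse invariants}

Algebras are associative and unital. We use the following elementary facts, for which see \cite[Chapter 2 and \S 4.5]{gs}. A finite-dimensional algebra which becomes central simple after a finite field extension is central simple. A central simple algebra is determined up to isomorphism by its degree and its Brauer class. The degree of a central division algebra divides the degree of each of its finite splitting fields.

For a central simple algebra $A$ over a global field $L$ and a place $w$ of $L$, write $\inv_w(A) \in \Q/\Z$ for the Hasse invariant of $A \otimes_L L_w$. Archimedean places are always included.

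\begin{theorem}\label{thmBrauer}
  Let $L$ be a global field.
  \begin{enumerate}
    \item The following sequence is exact:
    \[ 0 \to \Br(L) \to \bigoplus_w \Br(L_w) \xrightarrow{\ \sum_w \inv_w\ } \Q/\Z \to 0. \]
    Each $\inv_w \colon \Br(L_w) \to \Q/\Z$ is injective, and it is bijective if $w$ is finite.
    \item If $A$ is central simple over $L$, the extension $E/L$ is finite (not necessarily separable) and $u$ is a place of $E$ above $w$, then \[ \inv_u(A \otimes_L E) = [E_u : L_w] \inv_w(A). \]
  \end{enumerate}
\end{theorem}
\begin{proof}
  See \cite[Theorem 8.1.17]{nsw} for the sequence and \cite[Chapter XIII, \S 3]{serre} for the local statements.
\end{proof}

From now on $K$ is a global field. Until the end of Section \ref{secCriterion} we fix an integer $n \geq 2$ and a finite place $\mathfrak p$ of $K$. For a place $w$ of a finite extension $L/K$, define $\varepsilon(w) \in \Q/\Z$ by
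\[ \varepsilon(w) = \begin{cases} [L_w : K_{\mathfrak p}]/n & \text{if } w \mid \mathfrak p, \\ 0 & \text{otherwise.} \end{cases} \]
If $u$ is a place above $w$ of a finite extension $E/L$, the tower law gives
\begin{equation}\label{eqTower}
  \varepsilon(u) = [E_u : L_w] \, \varepsilon(w).
\end{equation}
The local degrees of $L/K$ above $\mathfrak p$ add up to $[L:K]$, also when $L/K$ is inseparable (see \cite[Theorem 3.1.11]{stichtenoth} for function fields). Therefore
\begin{equation}\label{eqSum}
  \sum_w \varepsilon(w) = \frac{[L:K]}{n} \quad \text{in } \Q/\Z.
\end{equation}

\begin{definition}
  An algebra $A$ over a finite extension $L$ of $K$ is \emph{distinguished} if it is central simple of degree $n$ and $\inv_w(A) = \varepsilon(w)$ for every place $w$ of $L$.
\end{definition}

\begin{lemma}\label{lemDistinguished}
  Let $L/K$ be a finite extension.
  \begin{enumerate}
    \item If $A$ is distinguished over $L$ and $E/L$ is finite, then $A \otimes_L E$ is distinguished over $E$.
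    \item Any two distinguished algebras over $L$ are isomorphic.
    \item A distinguished algebra over $L$ exists if and only if $n \mid [L:K]$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The first point follows from \eqref{eqTower} and Theorem \ref{thmBrauer}(2), and the second from the injectivity statements in Theorem \ref{thmBrauer}(1).

  By \eqref{eqSum} and Theorem \ref{thmBrauer}(1), there is a Brauer class over $L$ with invariants $\varepsilon(w)$ if and only if $n \mid [L:K]$. For the third point it remains to see that the division algebra $D$ in such a class has degree dividing $n$, since a matrix algebra over $D$ is then distinguished.

  Lift a monic irreducible polynomial of degree $n$ over the residue field of $\mathfrak p$ to a monic $g \in K[X]$. Then $M = K[X]/(g)$ is a separable field extension of $K$ with a single place above $\mathfrak p$, of local degree $n$. Write $L \otimes_K M$ as a product of fields $E_j$. As $E_j$ contains $M$, the function $\varepsilon$ vanishes at all places of $E_j$, so $E_j$ splits $D$ by \eqref{eqTower} and Theorem \ref{thmBrauer}. Thus the degree of $D$ divides $\sum_j [E_j : L] = n$.
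\end{proof}

\section{An interlude in Galois theory}

In this section we choose the fields over which algebras will be compared. Only weak approximation and Hensel's Lemma are needed.

\begin{lemma}\label{lemFields}
  There are finite separable extensions $F_1, \dotsc, F_r$ of $K$, each of degree divisible by $n$, such that for every place $v$ of $K$ some $F_i$ embeds into $K_v$ over $K$.
\end{lemma}
\begin{proof}
  Take distinct finite places $\mathfrak q_1, \mathfrak q_2$ whose residue fields have at least $n$ elements. By weak approximation there are monic $g_1, g_2 \in K[X]$ of degree $n$, integral at both places, such that $g_j$ is irreducible modulo $\mathfrak q_j$ and is a product of distinct linear factors modulo the other place. These are distinct separable irreducible polynomials. Let $N$ be the splitting field of $g_1 g_2$ over $K$, and put $G = \Gal(N/K)$.

  Over $K_{\mathfrak q_1}$, the polynomial $g_2$ splits by Hensel's Lemma, while the splitting field of $g_1$ is the unramified extension of degree $n$. So $\mathfrak q_1$ is unramified in $N$, and a Frobenius element $\sigma_1 \in G$ above it has order $n$ and fixes the roots of $g_2$. In the same way we find $\sigma_2 \in G$ of order $n$ fixing the roots of $g_1$. As they move disjoint sets of roots, $\sigma_1$ and $\sigma_2$ generate a subgroup $H \cong (\Z/n\Z)^2$.

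  Let $C \leq G$ be cyclic. The stabilisers for the action of $H$ on $G/C$ are cyclic subgroups of $H$, so their orders divide $n$. Hence every orbit has length divisible by $n$, and $n$ divides $[G:C] = [N^C : K]$. We begin our list with the fields $N^C$, for all cyclic $C \leq G$. If $v$ is archimedean or unramified in $N$, then a decomposition group $C$ above $v$ is cyclic, and its fixed field $N^C$ embeds into $K_v$.

  The remaining places form a finite set $S$ of finite places, and $\mathfrak q_1 \notin S$. By weak approximation, choose a monic $h \in K[X]$ of degree $n$ which reduces to an irreducible polynomial modulo $\mathfrak q_1$ and to $X^n - X$ modulo each $v \in S$. Then $h$ is irreducible and separable. Since $0$ is a simple root of $X^n - X$, Hensel's Lemma gives a root of $h$ in $K_v$ for each $v \in S$. The field $K[X]/(h)$ therefore completes the list.
\end{proof}

\begin{remark}
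  Covering a Galois group by proper subgroups is the standard way to construct polynomials with a root in every completion but no global root; see \cite{berendBilu} and \cite{sonn}. We have only added the condition on degrees. For $K = \Q$ and $n = 2$ one may take the classical triple $\Q(\sqrt{13})$, $\Q(\sqrt{17})$, $\Q(\sqrt{221})$.
\end{remark}

\section{A diophantine criterion for the degree of an extension}\label{secCriterion}

We now prove the proposition stated in the first section. Fix $F_1, \dotsc, F_r$ as in Lemma \ref{lemFields}. Since $n \mid [F_i : K]$, Lemma \ref{lemDistinguished} allows us to fix a distinguished algebra $B_i$ over each $F_i$.

\begin{proposition}\label{propCriterion}
  For a commutative $K$-algebra $R$, let $(\ast)_R$ be the following condition:
  \begin{quotation}
    There is an $R$-algebra $A$, free of rank $n^2$ as an $R$-module, such that for all $i$ we have $A \otimes_K F_i \cong R \otimes_K B_i$ as algebras over $R \otimes_K F_i$.
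  \end{quotation}
  If $L/K$ is a finite field extension, then $(\ast)_L$ holds if and only if $n \mid [L:K]$.
\end{proposition}
\begin{proof}
  Since $F_i/K$ is separable, $L \otimes_K F_i$ is a finite product of fields $E_{ij}$, each containing $L$ and $F_i$. The $i$-th isomorphism in $(\ast)_L$ amounts to isomorphisms of $E_{ij}$-algebras $A \otimes_L E_{ij} \cong B_i \otimes_{F_i} E_{ij}$ for all $j$. By Lemma \ref{lemDistinguished}, the right-hand side is the unique distinguished algebra over $E_{ij}$. Thus $(\ast)_L$ says that there is an $L$-algebra $A$ for which all $A \otimes_L E_{ij}$ are distinguished.

  If $n \mid [L:K]$, then by Lemma \ref{lemDistinguished} a distinguished algebra over $L$ exists and has this property.

  Conversely, let $A$ have this property. Then $A$ is central simple of degree $n$. Let $w$ be a place of $L$, lying above the place $v$ of $K$, and choose a $K$-embedding of some $F_i$ into $K_v \subseteq L_w$. The resulting homomorphism of $L$-algebras $L \otimes_K F_i \to L_w$ factors through one of the fields $E = E_{ij}$. So $L \subseteq E \subseteq L_w$, and $E$ has a place $u$ above $w$ with $E_u = L_w$. Hence
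  \[ \inv_w(A) = \inv_u(A \otimes_L E) = \varepsilon(u) = \varepsilon(w). \]
  As $w$ was arbitrary, $A$ is distinguished, and $n \mid [L:K]$ by Lemma \ref{lemDistinguished}.
\end{proof}

\begin{remark}
  It is a familiar phenomenon that an obstruction coming from reciprocity can disappear over extensions of suitable degree. For the Brauer--Manin obstruction, see Creutz and Viray (\cite[Section 3]{creutzViray}), and the results on conic and normic bundles in \cite{roven} and \cite{bcs}. The fact that no algebra ramifies at exactly one place is also used by Hu (\cite[Section 6.2]{hu}), there to show that a set of witnessing places is non-empty.
\end{remark}

\begin{lemma}\label{lemEquations}
  There is a finite system $\Sigma_{K,n}$ of polynomial equations over $K$, of degree at most $2$, which is solvable in a commutative $K$-algebra $R$ if and only if $(\ast)_R$ holds.
\end{lemma}
\begin{proof}
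  All indices other than $i$ run from $1$ to $n^2$. An $R$-algebra $A$ with basis $(e_j)$ is given by elements $c_{jkl} \in R$ with $e_j e_k = \sum_l c_{jkl} e_l$, together with the coordinates of its identity. The associative and identity laws are equations of degree at most $2$ in these unknowns, with integer coefficients.

  Fix $i$, and let $b_{\alpha\beta\gamma} \in F_i$ be the structure constants of $B_i$ in some $F_i$-basis. An isomorphism $A \otimes_K F_i \to R \otimes_K B_i$ exists if and only if there are $n^2 \times n^2$ matrices $P = (p_{\alpha j})$ and $Q$ over $R \otimes_K F_i$ with
  \[ PQ = 1, \qquad \sum_l c_{jkl} \, p_{\gamma l} = \sum_{\alpha, \beta} b_{\alpha\beta\gamma} \, p_{\alpha j} \, p_{\beta k} \quad \text{for all } j, k, \gamma. \]
  Write the entries of $P$ and $Q$ in a fixed $K$-basis of $F_i$, with unknown coordinates in $R$, and compare coordinates. This yields equations of degree at most $2$ whose coefficients lie in $K$ and do not depend on $R$. Doing this for each $i$ completes the system.
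\end{proof}

This encoding by structure constants is standard; compare \cite[Section 2.1]{dittmann} and \cite[Section 2.2]{hu}.

\section{Proof of the main results}

The idea of testing a positive existential condition in $K[X]/(f)$ and passing to quotients is taken from \cite[Lemma 5.1]{dittmann}. With our condition it detects irreducibility directly.

\begin{theorem}\label{thmIrreducible}
  A monic $f \in K[X]$ of degree $n \geq 2$ is irreducible if and only if $\Sigma_{K,n}$ is solvable in $K[X]/(f)$. For every $n \geq 1$, the coefficient tuples of monic irreducible polynomials of degree $n$ form a diophantine set.
\end{theorem}
\begin{proof}
  If $f$ is irreducible, then $K[X]/(f)$ is a field of degree $n$ over $K$, and the system is solvable in it by Proposition \ref{propCriterion} and Lemma \ref{lemEquations}. Conversely, let $g$ be a monic irreducible factor of $f$. A solution in $K[X]/(f)$ maps to a solution in the field $K[X]/(g)$. By the same two results $n \mid \deg g$, so $f = g$.

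  The second statement is trivial for $n = 1$. For $n \geq 2$, write $\Sigma_{K,n}$ as $G_1 = \dotsb = G_t = 0$, in $s$ unknowns. Since the $G_j$ have degree at most $2$, the system is solvable in $K[X]/(f)$ if and only if there are $y_1, \dotsc, y_s, z_1, \dotsc, z_t \in K[X]$ of degree less than $n$ with
  \[ G_j(y_1, \dotsc, y_s) = f z_j \quad \text{for all } j. \]
  Comparing powers of $X$ turns this into finitely many polynomial equations over $K$ in the coefficients of $f$, the $y_k$ and the $z_j$.
\end{proof}

The main theorem follows at once.

\begin{theorem}\label{thmMain}
  For every $n \geq 1$, the coefficient tuples of monic polynomials of degree $n$ without a root in $K$ form a diophantine set.
\end{theorem}
\begin{proof}
  A monic $f$ of degree $n$ has no root in $K$ if and only if, for one of the finitely many ways of writing $n = n_1 + \dotsb + n_t$ with all $n_j \geq 2$, there are monic irreducible polynomials $f_j$ of degree $n_j$ with $f = f_1 \dotsm f_t$. By Theorem \ref{thmIrreducible} this describes a finite union of diophantine sets. (For $n = 1$ the union is empty.)
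\end{proof}

Specialising to $X^n - a$ shows that the non-$n$-th powers form a diophantine set. The next consequence is deduced as in \cite[Corollary 5.3]{dittmann}.

\begin{corollary}
  If $K^\ast \subseteq K^{\ast\ast}$ are elementary extensions of $K$, then every element of $K^{\ast\ast}$ algebraic over $K^\ast$ lies in $K^\ast$.
\end{corollary}
\begin{proof}
  The existential formulae given by Theorem \ref{thmMain} express the absence of a root in every elementary extension of $K$, and their truth passes from $K^\ast$ to $K^{\ast\ast}$. So an irreducible polynomial of degree at least $2$ over $K^\ast$ has no root in $K^{\ast\ast}$.
\end{proof}

For polynomials in several variables, \cite{dittmann} uses a preservation theorem from model theory. Kronecker's classical factorisation method gives an explicit definition instead.

\begin{corollary}
  Let $m, d \geq 0$, and let $W \cong K^{(d+1)^m}$ be the space of polynomials in $K[X_1, \dotsc, X_m]$ of degree at most $d$ in each variable. The irreducible polynomials form a diophantine subset of $W$.
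\end{corollary}
\begin{proof}
  The homomorphism of $K$-algebras given by $X_j \mapsto X^{(d+1)^{j-1}}$ restricts to a linear bijection $\kappa$ from $W$ onto the polynomials in $X$ of degree less than $(d+1)^m$. We claim that $f \in W$ is irreducible if and only if we can write $\kappa(f) = c f_1 \dotsm f_t$, with $c \in K^\times$, $t \geq 1$ and all $f_j$ monic irreducible, in such a way that
  \[ f \neq c \cdot \kappa^{-1}\Big(\prod_{j \in J} f_j\Big) \cdot \kappa^{-1}\Big(\prod_{j \notin J} f_j\Big) \quad \text{whenever } \emptyset \neq J \subsetneq \{1, \dotsc, t\}. \]
  Indeed, a factorisation of $\kappa(f)$ with $t \geq 1$ exists exactly when $f$ is non-constant, and equality for some $J$ shows that $f$ is reducible. If on the other hand $f = gh$ with $g, h$ non-constant, then $g, h \in W$ and $\kappa(f) = \kappa(g)\kappa(h)$ with both factors non-constant, so unique factorisation in $K[X]$ gives equality for some $J$.

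  There are finitely many possibilities for $t$ and the degrees of the $f_j$. For each of them, the condition in the claim is diophantine by Theorem \ref{thmIrreducible}.
\end{proof}

\end{document}
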